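# Approximation in the mean by rational modules

Claude

*Autonomous unpublished manuscript*

## Abstract

Conway and Yang described the algebra $R^t(K,\mu)\cap L^\infty(\mu)$, where $R^t(K,\mu)$ is the closure in $L^t(\mu)$ of the rational functions with poles off $K$. That space is a module with one generator. We treat modules with any number of generators.

Let $M\subset L^t(\mu)$ be a pure invariant subspace for multiplication by $z$, and let $A$ be its multiplier algebra. With no further hypothesis, $A$ is represented isometrically by its fibers over the plane. The image is determined exactly by interpolation at three points, and it contains the algebra $H^\infty(\mathcal R)$ of the removable set.

If $M$ has $n$ rational generators, we prove:

1. The weak\* continuous characters of $A$ form a space with at most $n$ sheets over the plane. Evaluation on this space is an isometry and a weak\* homeomorphism onto its image, and it preserves spectra.
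2. $M$ is a direct sum of irreducible subspaces, one for each Gleason part.
3. Every operator commuting with $z$ has a matrix symbol of size at most $n$, whose eigenvalues determine its spectrum.

The isometry in (1) and the spectral formula in (3) fail if the number of sheets is only finite almost everywhere.

# 1. Introduction

## 1.1. Known results

Let $\mu$ be a finite positive measure on a compact set $K\subset\mathbb C$, and let $1\le t<\infty$. Write $\mathrm{Rat}(K)$ for the rational functions with poles off $K$. The closures in $L^t(\mu)$ of the polynomials and of $\mathrm{Rat}(K)$ are $P^t(\mu)$ and $R^t(K,\mu)$. The weak\* closure of $\mathrm{Rat}(K)$ in $L^\infty(\mu)$ is $R^\infty(K,\mu)$.

**Theorem I** (Thomson [Th91]). *If $P^t(\mu)$ has no $L^t$ summand, then $P^t(\mu)\cap L^\infty(\mu)$ is isometrically isomorphic to $H^\infty(U)$, where $U$ is the set of analytic bounded point evaluations. The irreducible summands of $P^t(\mu)$ correspond to the components of $U$.*

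For rational functions $U$ may be empty. Conway and Yang replaced it by a Borel set $\mathcal R$, the removable set.

**Theorem II** (Conway–Yang [CY19]; see also [Y23b]). *If $R^t(K,\mu)$ has no $L^t$ summand, then it is a countable direct sum of irreducible spaces of the same kind. Evaluation maps $R^t(K,\mu)\cap L^\infty(\mu)$ isometrically and weak\* homeomorphically onto $H^\infty(\mathcal R)$.*

The same methods settled a conjecture of Dudziak [Du84].

**Theorem III** (Yang [Y23a]). *If $R^\infty(K,\mu)$ has no $L^\infty$ summand, then an element is invertible if and only if its weak\* continuous point values are bounded away from zero, almost everywhere with respect to area.*

For $t=2$, Theorem II describes the commutant of a rationally cyclic subnormal operator. Our aim is to remove the assumption of cyclicity.

## 1.2. Invariant subspaces and their fibers

Let $(X,\mu)$ be a finite measure space with $L^1(\mu)$ separable, and fix a bounded measurable function $z:X\to\mathbb C$. Area is denoted by $\mathfrak m$. A planar set is *conull* if its complement has area zero. Annihilators refer to the pairing $\int ug\,d\mu$. For $h\in L^1(\mu)$, put
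$$\mathcal C(h)(\lambda)=\int\frac{h}{z-\lambda}\,d\mu .$$

An *invariant subspace* is a closed subspace $M\subset L^t(\mu)$, $1\le t<\infty$, with $zM\subset M$. We discard the largest set on which all functions of $M$ vanish. Multiplication by $z$ on $M$ is denoted by $S$.

A subspace $N$ of $L^t(\mu)$ or $L^\infty(\mu)$ is *pure* if the only $u$ with $\psi(z)u\in N$ for every continuous $\psi$ is $u=0$. When $X\subset\mathbb C$ and $z$ is the coordinate, every invariant subspace is the sum of an $L^t$ summand and a pure one. By the spectral theorem, every pure subnormal operator on a separable Hilbert space is unitarily equivalent to some $S$ with $t=2$ and $M$ pure.

The *multiplier algebra* of $M$ is
$$A=\{f\in L^\infty(\mu):fM\subset M\}.$$
It is the annihilator of $\{ug:u\in M,\ g\in M^\perp\}$, so it is weak\* closed. It is pure when $M$ is pure. For $M=R^t(K,\mu)$ it equals $M\cap L^\infty(\mu)$.

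The next two definitions apply to any weak\* closed subalgebra $A\subset L^\infty(\mu)$ containing $1$ and $z$. We write $A_\perp$ for its annihilator in $L^1(\mu)$, and $\gamma$ for analytic capacity.

**Definition 1.1.** Let $I_\lambda$ be the weak\* closure of $(z-\lambda)A$. The *fiber* over $\lambda\in\mathbb C$ is $A_\lambda=A/I_\lambda$, with the quotient norm. The class of $f$ is $f_\lambda$.

**Definition 1.2.** Fix a sequence $\{h_j\}$ spanning a dense subspace of $A_\perp$, and let
$$\mathcal E_N=\Big\{\max_{j\le N}|\mathcal C(h_j)|\le 1/N\Big\}.$$
Let $\mathcal F$ be the set of points at which every $\mathcal E_N$ has upper area density greater than $1/4$. Put $\mathcal R=\mathbb C\setminus\mathcal F$. The algebra $H^\infty(\mathcal R)$ is the weak\* closure in $L^\infty(\mathfrak m|_{\mathcal R})$ of the bounded functions that are analytic off a compact set $E$ with $\gamma(E\setminus\mathcal F)=0$.

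For $R^t(K,\mu)$, take as $\{h_j\}$ the annihilators used in [CY19]. By Sections 2.3 and 3.2 of that paper, $\mathcal F$ and $\mathcal R$ are then its non-removable boundary and removable set, up to sets of zero analytic capacity.

## 1.3. The multiplier algebra

Our first theorem applies to the multiplier algebra of every pure invariant subspace.

**Main Theorem I.** *Let $A$ be a pure weak\* closed subalgebra of $L^\infty(\mu)$ containing $1$ and $z$. Let $\Omega\subset\mathbb C$ be conull.*

*(a) For every $f\in A$, $\|f\|_\infty=\sup_{\lambda\in\Omega}\|f_\lambda\|$.*

*(b) Let $F_\lambda\in A_\lambda$ be given for $\lambda\in\Omega$. There is $f\in A$ with $\|f\|_\infty\le1$ and $f_\lambda=F_\lambda$ throughout $\Omega$ if and only if the same problem can be solved on every three-point subset of $\Omega$.*

*(c) For each $F\in H^\infty(\mathcal R)$ there is a unique $f\in A$ with $f_\lambda=F(\lambda)1_\lambda$ for almost every $\lambda\in\mathcal R$. It satisfies $\|f\|_\infty=\|F\|_\infty$.*

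Part (b) assumes no measurability and loses no constant. Two points do not suffice (Example 6.1).

## 1.4. Decomposition and the commutant

**Definition 1.3.** $M$ has *rank at most $n$* if
$$\det[\mathcal C(u_ig_j)]_{i,j=0}^n=0\quad\text{a.e.}$$
for all $u_0,\dots,u_n\in M$ and $g_0,\dots,g_n\in M^\perp$.

A space generated by $n$ functions over $\mathrm{Rat}(K)$ has rank at most $n$ (Lemma 4.1). The next two theorems therefore cover all pure rationally $n$-cyclic subnormal operators. They also apply to mean approximation on arbitrary compact subsets of open Riemann surfaces.

Let $\mathcal X$ be the set of nonzero weak\* continuous multiplicative linear functionals on $A$. Define
$$p(\phi)=\phi(z),\qquad \rho(f)(\phi)=\phi(f),\qquad \mathfrak m_{\mathcal X}(B)=\int\#\big(B\cap p^{-1}(\lambda)\big)\,d\mathfrak m(\lambda).$$
We call $M$ *irreducible* if $A$ contains no nontrivial characteristic function.

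**Main Theorem II.** *Let $M$ be a pure invariant subspace of rank at most $n$, with multiplier algebra $A$.*

*(1) For every $\lambda\in\mathbb C$, $\dim A_\lambda\le n^2$ and $\#p^{-1}(\lambda)\le n$. The sets $p(\mathcal X)$ and $\mathcal R$ differ by a set of area zero.*

*(2) The map $\rho$ is an isometric isomorphism and a weak\* homeomorphism of $A$ onto a weak\* closed subalgebra of $L^\infty(\mathfrak m_{\mathcal X})$. This subalgebra contains $F\circ p$ for every $F\in H^\infty(\mathcal R)$. The spectrum of $f$ in $A$ is the essential range of $\rho(f)$, and also the closure of its range.*

*(3) There is a countable measurable partition $\{\Delta_i\}$ of $X$ such that*
$$M=\bigoplus_i M_i,\qquad M_i=\chi_{\Delta_i}M,$$
*with each $M_i$ irreducible. The sets $\mathcal X_i=\{\phi:\phi(\chi_{\Delta_i})=1\}$ partition $\mathcal X$. Two functionals lie in the same $\mathcal X_i$ exactly when $\|\phi-\phi'\|<2$. Moreover, $\sigma(S|_{M_i})=\overline{p(\mathcal X_i)}$.*

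*(4) There is an absolute constant $c_0>0$ with the following property. If $f\in A$, then for $\mu$-almost every $x$ and every $\epsilon>0$, the set*
$$p\big(\{\phi:|\rho(f)(\phi)-f(x)|<\epsilon\}\big)$$
*has upper area density at least $c_0$ at $z(x)$.*

The boundary theorem of [CY19] gives a stronger kind of limit than (4), and includes unbounded functions. However, it leaves out a set of zero analytic capacity, and such a set can carry all of $\mu$. Part (4) leaves out only a $\mu$-null set.

For $n\ge2$, an operator commuting with $S$ need not be a multiplier. Section 4.1 defines spaces $E_\lambda$ of dimension at most $n$, and values $\hat u(\lambda)\in E_\lambda$ for $u\in M$.

**Main Theorem III.** *Let $M$ be as in Main Theorem II. For each bounded operator $T$ on $M$ commuting with $S$, there is an essentially unique measurable field of linear maps $\hat T(\lambda):E_\lambda\to E_\lambda$ such that*
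$$\widehat{Tu}=\hat T\hat u\quad\text{a.e.},\qquad u\in M.$$
*The map $T\mapsto\hat T$ is an injective homomorphism. A number $w$ lies outside $\sigma(T)$ if and only if the eigenvalues of $\hat T(\lambda)$ are essentially bounded away from $w$. In particular, if $T$ is quasinilpotent, then $T^n=0$.*

Example 6.2 shows that the rank bound cannot be replaced by finiteness almost everywhere.

One part of Theorem II is not reproved here: the inclusion $\rho(A)\subset H^\infty(\mathcal R)$ for $R^t(K,\mu)$. With two generators that inclusion is false, and even the surface $\mathcal X$ does not determine $A$ (Example 6.3). Main Theorem I(b) takes its place. We do not decide whether every function in $\rho(A)$ that is constant on the fibers of $p$ comes from $H^\infty(\mathcal R)$.

## 1.5. Historical notes

Main Theorem I(b) is modeled on Hindmarsh's theorem [H68] that the three-point Pick conditions force analyticity. The isometry for $R^\infty(K,\mu)$ is due to Chaumat [Ch74]. It builds on Davie's theorem [Da72], whose proof also uses cubes and high powers. The cubic decay in Section 2.2 is the dual form of the triple zero at infinity in Vitushkin's scheme; see [G69, Chapter VIII]. Lemma 3.2 is Browder's density argument [B67]. Lemma 4.3 uses Rosenblum's method [R58] for the Fuglede–Putnam theorem.

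Yang used matrices of Cauchy transforms to study bounded point evaluations of multicyclic operators [Y17]. He studied spectra of multiplication operators associated with a general subnormal operator in [Y24]. Putinar [P26] extended the existence of analytic bounded point evaluations in Thomson's theorem to reduced Stein curves, without a decomposition theorem.

We use neither Theorem II nor Theorem III. Analytic capacity is needed only for Main Theorem I(c) and the corresponding inclusion in Main Theorem II(2).

# 2. Preliminaries

## 2.1. Cauchy transform and analytic capacity

For a compactly supported measure $\nu$ on $\mathbb C$, write $\mathcal C\nu(\lambda)=\int(\zeta-\lambda)^{-1}d\nu(\zeta)$. Thus $\mathcal C(h)=\mathcal C\nu$ when $\nu=z_*(h\mu)$ is the image of $h\mu$ under $z$. We have
$$\int_{B(c,r)}\frac{d\mathfrak m(\lambda)}{|\zeta-\lambda|}\le2\pi r,\qquad \bar\partial\,\mathcal C\nu=-\pi\nu. \tag{2.1}$$
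Hence the integral defining $\mathcal C(h)$ converges absolutely almost everywhere, and $\mathcal C:L^1(\mu)\to L^1_{\rm loc}(\mathfrak m)$ is continuous.

We will often use the following consequence of (2.1).

**(U)** *Suppose a pure space $N$ is the annihilator of a set $\Gamma$. If $v\in N$ and $\mathcal C(vg)=0$ a.e. for each $g\in\Gamma$, then $v=0$.*

Indeed, $z_*(vg\mu)=0$, so $\psi(z)v\in N$ for all continuous $\psi$.

Put
$$\nu^*(\lambda)=\sup_{\delta>0}\left|\int_{|\zeta-\lambda|>\delta}\frac{d\nu(\zeta)}{\zeta-\lambda}\right|+\sup_{\delta>0}\frac{|\nu|(B(\lambda,\delta))}{\delta}.$$

**Theorem 2.1** (Tolsa [To03, To14]; see also [CY19, Section 2.1]). *There is an absolute constant $C$ such that*
$$\gamma(E\cup E')\le C\big(\gamma(E)+\gamma(E')\big),\qquad \gamma(\{\nu^*>s\})\le C\|\nu\|/s$$
*for all Borel sets $E,E'$ and all $s>0$.*

We also need a standard consequence of Vitushkin localization [G69, Chapter VIII]. If $|F|\le1$, $F$ is analytic off a compact set $E$, and $\chi$ is smooth and supported in a disk of radius $r$, then
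$$\left|\int F\,\bar\partial\chi\,d\mathfrak m\right|\le Cr\|\nabla\chi\|_\infty\,\gamma(E\cap\operatorname{spt}\chi). \tag{2.2}$$

In the rest of this chapter, $\Gamma$ is a linear space of measurable functions on $X$, and $g\mapsto k_g$ is a linear map from $\Gamma$ to the compactly supported elements of $L^1(\mathfrak m)$.

**Lemma 2.2.** *Let $V\ge0$ satisfy $V\Gamma\subset L^1(\mu)$. Suppose that*
$$\left|\int k_g\,\bar\partial\psi\,d\mathfrak m\right|\le\pi\int|\psi(z)|V|g|\,d\mu,\qquad g\in\Gamma,\ \psi\in C_c^\infty(\mathbb C). \tag{2.3}$$
*Then there is a measurable $v$ with $|v|\le V$ such that $\int vg\,d\mu=0$ and $\mathcal C(vg)=k_g$ a.e. for every $g\in\Gamma$.*

*Proof.* By (2.3), $\tau_g=-\pi^{-1}\bar\partial k_g$ is a measure with $|\tau_g|\le z_*(V|g|\mu)$. Since $k_g$ has compact support, $\tau_g(\mathbb C)=0$. For a finite Borel partition $\{B_j\}$ of $\mathbb C$ and $g_j\in\Gamma$,
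$$\Big|\sum_j\tau_{g_j}(B_j)\Big|\le\Big\|V\sum_j\chi_{B_j}(z)g_j\Big\|_1 .$$
Passing to common refinements shows that
$$V\sum_j\chi_{B_j}(z)g_j\longmapsto\sum_j\tau_{g_j}(B_j)$$
is a well-defined linear functional of norm at most one on a subspace of $L^1(\mu)$. By the Hahn–Banach theorem it is given by a function $b$ with $|b|\le1$.

Set $v=bV$. Then $z_*(vg\mu)=\tau_g$, so $\int vg\,d\mu=0$. The difference $\mathcal C(vg)-k_g$ is entire and vanishes at infinity, so it is zero. ∎

## 2.2. Three-point differences

Let $\omega=e^{2\pi i/3}$. For $a>0$ define
$$D_ak(\lambda)=\frac1{3a}\sum_{j=0}^2\omega^jk(\lambda+\omega^ja).$$
Since $\sum\omega^j=\sum\omega^{2j}=0$, Taylor's formula for test functions gives $D_ak\to\bar\partial k$ in distributions as $a\to0$. By partial fractions,
$$\frac1{3a}\sum_{j=0}^2\frac{\omega^j}{w-\omega^ja}=\frac a{w^3-a^3}.$$
Put
$$\Phi(w)=\frac1{|w^3-1|},\qquad \Phi_a(w)=a^{-2}\Phi(w/a),\qquad \kappa=\int\Phi\,d\mathfrak m<\infty,$$
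and let $\Lambda_ay(\lambda)=\int\Phi_a(z-\lambda)\,y\,d\mu$. Whenever the three integrals converge absolutely,
$$|D_a\mathcal C(h)(\lambda)|\le\Lambda_a|h|(\lambda). \tag{2.4}$$

We need a converse to (2.4) that allows an exceptional Borel set $G\subset\mathbb C$. Define
$$G_a=\bigcup_{j=0}^2(G-\omega^ja),\qquad \theta_G(\zeta)=\limsup_{l\to\infty}\int_{G_{1/l}}\Phi_{1/l}(\zeta-\lambda)\,d\mathfrak m(\lambda).$$

**Lemma 2.3.** *Let $W,W'\ge0$ satisfy $(W+W')\Gamma\subset L^1(\mu)$. Suppose that for each $g\in\Gamma$ and $a>0$,*
$$|D_ak_g|\le\Lambda_a(W|g|)+\chi_{G_a}\Lambda_a(W'|g|)\quad\text{a.e.}$$
*Then the conclusion of Lemma 2.2 holds with $V=\pi^{-1}\big(\kappa W+\theta_G(z)W'\big)$.*

*Proof.* For $\psi\in C_c^\infty(\mathbb C)$, Tonelli's theorem gives
$$\left|\int\psi\,D_ak_g\,d\mathfrak m\right|\le\int\left[\int|\psi(\lambda)|\,\Phi_a(z-\lambda)\big(W+\chi_{G_a}(\lambda)W'\big)\,d\mathfrak m(\lambda)\right]|g|\,d\mu .$$
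The bracket is at most $\kappa\|\psi\|_\infty(W+W')$. As $\Phi_a/\kappa$ is an approximate identity, the upper limit of the bracket along $a=1/l$ is at most $\pi|\psi(z)|V$. The reverse Fatou lemma gives (2.3). ∎

Until Section 5.3 we take $W'=0$.

# 3. The multiplier algebra

In this chapter, $A$ is a pure weak\* closed subalgebra of $L^\infty(\mu)$ containing $1$ and $z$. We prove Main Theorem I.

## 3.1. Functionals on the fibers

Let
$$V_\lambda=\{w\in L^1(\mu): w=0\text{ on }\{z=\lambda\},\ (z-\lambda)w\in A_\perp\}.$$

**Lemma 3.1.** *A function $f\in A$ lies in $I_\lambda$ if and only if $f\perp V_\lambda$.*

*Proof.* Clearly $I_\lambda\perp V_\lambda$. Conversely, suppose $f\perp V_\lambda$, and let $e$ be the characteristic function of $\{z=\lambda\}$.

For $h\in A_\perp$ we have $(1-e)h\in V_\lambda$. Therefore $\int efh\,d\mu=0$, and $ef\in A$. Since $\psi(z)ef=\psi(\lambda)ef$, purity gives $ef=0$.

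If $w\perp I_\lambda$, then $(1-e)w\in V_\lambda$. So $\int fw\,d\mu=\int f(1-e)w\,d\mu=0$. Hence $f\in I_\lambda$. ∎

For $h\in A_\perp$, let $\Omega_h$ be the set of $\zeta$ such that $h=0$ on $\{z=\zeta\}$ and
$$h^\zeta:=h/(z-\zeta)\in L^1(\mu),$$
with the convention $0/0=0$. This set is conull, and $h^\zeta\in V_\zeta$ for $\zeta\in\Omega_h$. The map $\zeta\mapsto h^\zeta$ is measurable, by Tonelli's theorem and the separability of $L^1(\mu)$.

**Lemma 3.2.** *Let $w\in V_\lambda$ and $h=(z-\lambda)w$. Then $\lambda\in\Omega_h$, $h^\lambda=w$, and*
$$\lim_{\delta\to0}\delta^{-2}\int_{B(\lambda,\delta)}\|h^\zeta-w\|_1\,d\mathfrak m(\zeta)=0.$$

*Proof.* We have $h^\zeta-w=(\zeta-\lambda)w/(z-\zeta)$. By (2.1), the function
$$\delta^{-2}\int_{B(\lambda,\delta)}\frac{|\zeta-\lambda|}{|z-\zeta|}\,d\mathfrak m(\zeta)$$
is at most $2\pi$. It tends to zero where $z\ne\lambda$. Integrate against $|w|\mu$ and use dominated convergence. ∎

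**Corollary 3.3.** *The sets $\{\lambda:A_\lambda\ne0\}$ and $\mathcal R$ differ by a set of area zero. For $h\in A_\perp$, $\mathcal C(h)=0$ a.e. off $\mathcal R$.*

*Proof.* By the Lebesgue density theorem, $\mathcal R$ agrees a.e. with $\mathcal N=\bigcup_j\{\mathcal C(h_j)\ne0\}$. By continuity of $\mathcal C$, every $\mathcal C(h)$ with $h\in A_\perp$ vanishes a.e. off $\mathcal N$.

If $\lambda\in\Omega_{h_j}$ and $\mathcal C(h_j)(\lambda)\ne0$, then $1\notin I_\lambda$. Conversely, if $1\notin I_\lambda$, Lemma 3.1 gives $w\in V_\lambda$ with $\int w\,d\mu=1$. Lemma 3.2 then shows that $\lambda$ is a density point of $\mathcal N$. ∎

## 3.2. Interpolation and the norm

**Lemma 3.4.** *Let $\Omega$ be conull and let $F_\lambda\in A_\lambda$ for $\lambda\in\Omega$. Suppose any three of these classes have a common representative of norm at most $1$. Then there is a unique $f\in A$ with $f_\lambda=F_\lambda$ on $\Omega$, and $\|f\|_\infty\le\kappa/\pi$.*

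*Proof.* For $h\in A_\perp$ and $\zeta\in\Omega\cap\Omega_h$, define
$$k_h(\zeta)=\int F_\zeta\,h^\zeta\,d\mu,$$
using any representative of $F_\zeta$. Common representatives at one and two points give
$$|k_h(\zeta)|\le\|h^\zeta\|_1,\qquad |k_h(\zeta)-k_h(\zeta')|\le\|h^\zeta-h^{\zeta'}\|_1. \tag{3.1}$$
Thus $k_h$ is a Lipschitz function of the measurable map $\zeta\mapsto h^\zeta$, and it is locally integrable. It vanishes for $|\zeta|>\|z\|_\infty$, where $A_\zeta=0$. As an element of $L^1(\mathfrak m)$, it depends linearly on $h$.

Fix $a>0$. For almost every $\lambda$, the three points $\lambda+\omega^ja$ lie in $\Omega\cap\Omega_h$. Let $U$ be a common representative there with $\|U\|_\infty\le1$. By (2.4),
$$|D_ak_h(\lambda)|=|D_a\mathcal C(Uh)(\lambda)|\le\Lambda_a|h|(\lambda).$$
Lemma 2.3 gives $f\in A$ with $\|f\|_\infty\le\kappa/\pi$ and $\mathcal C(fh)=k_h$ a.e. for every $h\in A_\perp$.

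Now fix any $\lambda\in\Omega$ and $w\in V_\lambda$, and put $h=(z-\lambda)w$. By Lemma 3.2, there are points $\zeta_l\in\Omega\cap\Omega_h$ with $\mathcal C(fh)(\zeta_l)=k_h(\zeta_l)$ and $h^{\zeta_l}\to w$. By (3.1),
$$\int fw\,d\mu=k_h(\lambda)=\int F_\lambda w\,d\mu .$$
Lemma 3.1 gives $f_\lambda=F_\lambda$. Uniqueness follows from (U). ∎

*Proof of Main Theorem I(a) and (b).* Suppose that $\|f\|_\infty=1$ and $\sup_\Omega\|f_\lambda\|<\epsilon<1$. Given $\lambda_0,\lambda_1,\lambda_2\in\Omega$, choose representatives $u_j$ of $f_{\lambda_j}$ with norm at most $\epsilon$. For $l\ge1$, the function
$$f^{3l}-\prod_{j=0}^2(f^l-u_j^l)$$
represents $f^{3l}$ at all three points. Expanding the product shows that its norm is at most $7\epsilon^l$. Lemma 3.4, including its uniqueness assertion, gives
$$1=\|f^{3l}\|_\infty\le7\kappa\epsilon^l/\pi .$$
This is false for large $l$, which proves (a). Part (b) follows from Lemma 3.4 and (a). ∎

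## 3.3. The algebra $H^\infty(\mathcal R)$

In this section, $C$ denotes absolute constants.

**Lemma 3.5.** *Let $|F|\le1$, with $F$ analytic off a compact set $E$ satisfying $\gamma(E\setminus\mathcal F)=0$. Let $h\in\operatorname{span}\{h_j\}$ and $\nu=z_*(h\mu)$. If $\varphi$ is smooth, supported in $B(c,r)$, and $|\nabla\varphi|\le1/r$, then*
$$\left|\int F\,\mathcal C\nu\;\bar\partial\varphi\,d\mathfrak m\right|\le Cm,\qquad m:=\int\min\big(1,r^3|\zeta-c|^{-3}\big)\,d|\nu|(\zeta).$$

*Proof.* The only property of $\mathcal F$ we use is that every set $\{|\mathcal C\nu|<\epsilon\}$ has upper density greater than $1/4$ at each point of $\mathcal F$. We may therefore translate and rescale so that $c=0$ and $r=1$.

*Step 1.* Let $Y$ be compact. Let $\nu'$ be a measure such that $\nu-\nu'$ vanishes near $Y$ and $|\mathcal C(\nu-\nu')|\ge s>0$ on $Y$. We claim that
$$\gamma(E\cap Y)\le C\|\nu'\|/s. \tag{3.2}$$
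At $\lambda\in Y\cap\mathcal F$, the set $\{|\mathcal C\nu'|>s/2\}$ has upper density greater than $1/4$. So the average of $|\mathcal C\nu'|$ over some disk $B(\lambda,\delta)$ exceeds $s/8$.

Split $\nu'$ at distance $2\delta$ from $\lambda$. Apply (2.1) to the near part. For the far part, compare the kernel with its value at $\lambda$; the error is at most $2\delta|\zeta-\lambda|^{-2}$. This bounds the average by $C(\nu')^*(\lambda)$. Theorem 2.1 now gives (3.2).

*Step 2.* Let $\nu_0=\nu|_{B(0,4)}$ and $H=\mathcal C(\nu-\nu_0)$. Let $L$ be the first-degree Taylor polynomial of $H$ at $0$. Then $\|\nu_0\|\le64m$. The identity
$$\frac1{\zeta-\lambda}-\frac1\zeta-\frac\lambda{\zeta^2}=\frac{\lambda^2}{\zeta^2(\zeta-\lambda)}$$
gives $|H-L|\le Cm$ on $B(0,2)$. Hence $\int_{B(0,1)}|\mathcal C\nu-L|\,d\mathfrak m\le Cm$. It remains to prove
$$J:=\left|\int F\,\bar\partial(\varphi L)\,d\mathfrak m\right|\le Cm .$$
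We may assume $L\not\equiv0$. Let $C_1$ be a sufficiently large absolute constant.

*Step 3.* Suppose $L$ has no zero in $B(0,2)$, and put $s=|L(0)|$. Then $|L'|\le s/2$, and $s/2\le|L|\le3s/2$ on $Y=\overline{B(0,1)}$. By (2.2), $J\le Cs\,\gamma(E\cap Y)$. This suffices if $s\le C_1m$. Otherwise $|H|\ge s/4$ on $Y$, and (3.2) with $\nu'=\nu_0$ gives $J\le Cm$.

*Step 4.* Suppose $L(\lambda)=\beta(\lambda-q)$ with $|q|<2$. Choose smooth functions $\chi_l$, $l\ge-2$, whose sum is $1$ on $\{0<|\lambda-q|\le4\}$ and which satisfy
$$\operatorname{spt}\chi_l\subset\{2^{-l-1}\le|\lambda-q|\le2^{-l+1}\},\qquad |\nabla\chi_l|\le C2^l.$$
Then $|\nabla(\chi_l\varphi L)|\le C|\beta|$, and $\sum_l\chi_l\varphi L$ converges to $\varphi L$ in $W^{1,1}$. Put $Y_l=\overline{B(0,1)}\cap\operatorname{spt}\chi_l$. By (2.2),
$$J\le C\sum_l|\beta|2^{-l}\gamma(E\cap Y_l).$$
Since $\gamma(Y_l)\le2^{-l+1}$, the terms with $|\beta|4^{-l}\le C_1m$ contribute at most $Cm$.

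For any other $l$, let $\nu'_l$ be the restriction of $\nu_0$ to $\{2^{-l-2}\le|\zeta-q|\le2^{-l+2}\}$. On $Y_l$,
$$|\mathcal C(\nu-\nu'_l)|\ge|L|-|H-L|-|\mathcal C(\nu_0-\nu'_l)|\ge|\beta|2^{-l-1}-C2^lm\ge|\beta|2^{-l-2}.$$
By (3.2), the corresponding term is at most $C\|\nu'_l\|$. The annuli have bounded overlap, so $\sum_l\|\nu'_l\|\le Cm$. ∎

*Proof of Main Theorem I(c).* Let $\mathcal S$ be the space of $F\in L^\infty(\mathfrak m|_{\mathcal R})$ for which some $f\in A$ satisfies
$$\mathcal C(fh)=F\,\mathcal C(h)\quad\text{a.e.},\qquad h\in A_\perp. \tag{3.3}$$
Here $F$ is extended by zero. Both sides vanish a.e. off $\mathcal R$ by Corollary 3.3.

At a Lebesgue point $\lambda$ of $F$, Lemmas 3.1 and 3.2 turn (3.3) into $f_\lambda=F(\lambda)1_\lambda$. By part (a) and Corollary 3.3, this determines $f$ and gives $\|f\|_\infty=\|F\|_\infty$. Relation (3.3) passes to weak\* limits, as one sees by integrating it against a test function. Thus the unit ball of $\mathcal S$ is weak\* compact. By the Krein–Šmulian theorem, $\mathcal S$ is weak\* closed.

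It remains to show that each $F$ in Lemma 3.5 belongs to $\mathcal S$. Take a standard smooth partition of unity $\{\varphi_j\}$ by translates of one function, supported in disks $B(c_j,r)$ centered on a square lattice. For $\psi\in C_c^\infty(\mathbb C)$, apply the lemma to multiples of $\psi\varphi_j$:
$$\left|\int F\,\mathcal C\nu\;\bar\partial\psi\,d\mathfrak m\right|\le C\int\sum_j\big(|\psi(c_j)|+r\|\nabla\psi\|_\infty\big)\min\big(1,r^3|\zeta-c_j|^{-3}\big)\,d|\nu|(\zeta).$$
The cubic tails are summable over the lattice. Hence the inner sum is at most $C|\psi(\zeta)|+o(1)$, uniformly in $\zeta$, as $r\to0$.

So (2.3) holds with $\Gamma=\operatorname{span}\{h_j\}$, $k_h=F\,\mathcal C(h)$, and $V$ constant. Lemma 2.2 gives $f\in A$ satisfying (3.3) on $\Gamma$, and therefore on $A_\perp$. ∎

# 4. The commutant

## 4.1. Rank and evaluation

**Lemma 4.1.** *(a) If $z(X)\subset K$ and $M$ is the closure of $\sum_{l=1}^n\mathrm{Rat}(K)e_l$, with $e_l\in L^t(\mu)$, then $M$ has rank at most $n$.*

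*(b) Let $X$ be a compact subset of a Riemann surface, and let $z$ be analytic and locally nonconstant near $X$. Then the closure in $L^t(\mu)$ of the functions analytic near $X$ has rank at most $n$, where $n<\infty$ is the largest number of points in a fiber of $z|_X$.*

*Proof.* By continuity of $\mathcal C$, it suffices to take $u_0,\dots,u_n$ in the dense subspace that defines $M$. We claim that, for all but finitely many $\lambda$, a nontrivial combination of them lies in $(z-\lambda)M$.

In (a), this is automatic for $\lambda\notin K$. For $\lambda\in K$, choose the combination so that its $n$ rational coefficients vanish at $\lambda$. In (b), exclude the critical values of $z$ on $X$, and make the combination vanish on $X\cap\{z=\lambda\}$.

For almost every $\lambda$, the same combination of the rows of $[\mathcal C(u_ig_j)(\lambda)]$ is then zero. ∎

For the rest of this chapter and in Chapter 5, $M$ is pure and has rank at most $n$.

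Fix a dense sequence $\{u_i\}$ in $M$ and a sequence $\{g_j\}$ spanning a weak\* dense subspace of $M^\perp$. Then $M$ is the annihilator of $\{g_j\}$. It follows that the products $ug_j$, $u\in M$, span a dense subspace of $A_\perp$. Define, almost everywhere,
$$\hat u(\lambda)=\big(\mathcal C(ug_j)(\lambda)\big)_j\in\mathbb C^{\mathbb N},\qquad E_\lambda=\operatorname{span}\{\hat u_i(\lambda)\}.$$
By (U), $u\mapsto\hat u$ is injective. The rank assumption gives $\dim E_\lambda\le n$ a.e.

For $u\in M$, some subsequence of $\{\hat u_i\}$ converges to $\hat u$ coordinatewise a.e. Since finite-dimensional subspaces are closed, $\hat u(\lambda)\in E_\lambda$ a.e.

Enumerate the minors of $[\mathcal C(u_ig_j)]$ and select at each point the first nonzero minor of largest size. This divides a conull set into countably many measurable pieces. On each piece, a fixed finite subfamily of $\{\hat u_i\}$, possibly empty, is a basis of $E_\lambda$. Measurability of fields of maps refers to these bases. By Cramer's rule, each $\hat u$ has measurable coordinates.

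**Lemma 4.2.** *Let $\Omega$ be conull, let $F:\Omega\to\mathbb C^{\mathbb N}$ be measurable, and let $0\le W\in L^t(\mu)$. Suppose that for any three points of $\Omega$ there is $u\in M$ with $|u|\le W$ and $\hat u=F$ at those points. Then $F=\hat v$ a.e. for some $v\in M$.*

*Proof.* Shrink $\Omega$ so that $\int W|g_j||z-\lambda|^{-1}d\mu<\infty$ for all $j$ and $\lambda\in\Omega$. For a finite sum $g=\sum a_jg_j$, set $k_g=\sum a_jF_j$.

At any three points, $k_g$ agrees with $\mathcal C(ug)$ for some $u\in M$ with $|u|\le W$. Therefore $k_g$ is well defined and locally integrable. It vanishes for $|\lambda|>\|z\|_\infty$, since then $u/(z-\lambda)\in M$. By (2.4), $|D_ak_g|\le\Lambda_a(W|g|)$ a.e. Apply Lemma 2.3. ∎

## 4.2. Symbols and spectra

**Lemma 4.3.** *Let $T$ commute with $S$. If $v_1,\dots,v_k\in M$ and measurable functions $c_1,\dots,c_k$ satisfy $\sum c_i\hat v_i=0$ a.e., then $\sum c_i\widehat{Tv_i}=0$ a.e.*

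*Proof.* After multiplying by characteristic functions, we may assume that the $c_i$ are bounded and vanish off a closed disk $B$. For $\varphi\in C(B)$, put
$$b_i^\varphi(\zeta)=\int\frac{\varphi(\lambda)c_i(\lambda)}{\zeta-\lambda}\,d\mathfrak m(\lambda),\qquad v^\varphi=\sum_ib_i^\varphi(z)v_i .$$
The functions $b_i^\varphi$ are bounded by a constant times $\|\varphi\|_\infty$. By Fubini's theorem,
$$\int v^\varphi g_j\,d\mu=\int\varphi\sum_ic_i\,\mathcal C(v_ig_j)\,d\mathfrak m=0. \tag{4.1}$$
Thus $v^\varphi\in M$. Define a bounded operator $R:C(B)\to L^t(\mu)$ by
$$R\varphi=Tv^\varphi-\sum_ib_i^\varphi(z)Tv_i .$$

The difference $\zeta b_i^\varphi(\zeta)-b_i^{\lambda\varphi}(\zeta)$ is the constant $\int\varphi c_i\,d\mathfrak m$. Since $TS=ST$, it follows that $R(\lambda\varphi)=zR\varphi$. Hence $R(e^{a\lambda}\varphi)=e^{az}R\varphi$ for all $a\in\mathbb C$. Consequently,
$$G(a):=e^{a\bar z}R(e^{-a\bar\lambda}\varphi)=e^{a\bar z-\bar az}R(e^{\bar a\lambda-a\bar\lambda}\varphi).$$
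The first expression is entire in $a$. In the second, both exponentials have modulus one. By the Riemann–Lebesgue lemma, the functions $b_i$ associated with $e^{\bar a\lambda-a\bar\lambda}\varphi$ tend to zero pointwise and boundedly as $a\to\infty$. So $G(a)\to0$ in $L^t(\mu)$.

Liouville's theorem gives $R\varphi=G(0)=0$. Therefore $\sum b_i^\varphi(z)Tv_i\in M$. The computation in (4.1) now shows that $\int\varphi\sum c_i\,\mathcal C((Tv_i)g_j)\,d\mathfrak m=0$ for all $\varphi$ and $j$. ∎

*Proof of Main Theorem III.* On each measurable piece, define $\hat T$ on the chosen basis by $\hat T\hat u_i=\widehat{Tu_i}$. Apply Lemma 4.3 to the expansion of $\hat u$ in that basis. This gives $\widehat{Tu}=\hat T\hat u$ for every $u\in M$. Uniqueness and the homomorphism property follow. Injectivity follows from that of $u\mapsto\hat u$.

Let $s$ exceed the spectral radius of $T$. Then $\sum_ls^{-l}\|T^lu_i\|_t<\infty$. By (2.1), $s^{-l}\hat T(\lambda)^l\hat u_i(\lambda)\to0$ a.e. for every $i$. So, almost everywhere, the eigenvalues of $\hat T(\lambda)$ have modulus less than $s$. If $w\notin\sigma(T)$, apply this to $(T-w)^{-1}$. It shows that the eigenvalues of $\hat T$ are essentially bounded away from $w$.

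For the converse we may take $w=0$. Suppose that all eigenvalues of $\hat T(\lambda)$ have modulus at least $c>0$, a.e. Then $T$ is injective. Fix $u\in M$, and let $\Omega$ be a conull set on which this bound holds and $\widehat{T^lu}=\hat T^l\hat u$ for all $l\ge0$.

Given three points of $\Omega$, define a polynomial $Q$ by
$$1-yQ(y)=\prod_\alpha(1-y/\alpha),$$
where $\alpha$ runs through the eigenvalues at the three points, with multiplicity. Its degree is less than $3n$, and its coefficients have modulus at most $(1+1/c)^{3n}$. By the Cayley–Hamilton theorem,
$$\widehat{Q(T)u}=\hat T^{-1}\hat u$$
at the three points. Moreover,
$$|Q(T)u|\le(1+1/c)^{3n}\sum_{l=0}^{3n-1}|T^lu|.$$
The right side is in $L^t(\mu)$ and does not depend on the points. Lemma 4.2 gives $v\in M$ with $\hat v=\hat T^{-1}\hat u$, that is, $Tv=u$. Thus $T$ is invertible.

Finally, if $T$ is quasinilpotent, then $\hat T(\lambda)$ has no nonzero eigenvalue, a.e. So $\hat T^n=0$ and $T^n=0$. ∎

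# 5. Decomposition and the evaluation map

In this chapter we prove Main Theorem II.

## 5.1. The space $\mathcal X$ and the map $\rho$

**Lemma 5.1.** *For every $\lambda$, $\dim A_\lambda\le n^2$, and each element of $A_\lambda$ is annihilated by a nonzero polynomial of degree at most $n$.*

*Proof.* Write $\hat f$ for the symbol of multiplication by $f\in A$. Suppose that $\hat f_0(\zeta),\dots,\hat f_k(\zeta)$ are linearly dependent for almost every $\zeta$. Then
$$\det[\mathcal C(f_ih_l)]_{i,l=0}^k=0\quad\text{a.e.} \tag{5.1}$$
whenever $h_0,\dots,h_k$ are finite sums of products $ug_j$. By density, (5.1) holds for all $h_0,\dots,h_k\in A_\perp$.

If the classes $(f_i)_\lambda$ were independent, Lemma 3.1 would give $w_l\in V_\lambda$ with $\int f_iw_l\,d\mu=\delta_{il}$. Take $h_l=(z-\lambda)w_l$. By Lemma 3.2, the determinant would be nonzero on a set of density one at $\lambda$. So the classes are dependent for every $\lambda$.

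Apply this to any $n^2+1$ elements of $A$, and then to $1,f,\dots,f^n$. ∎

*Proof of (1) and (2).* By Lemmas 3.1 and 5.1, every linear functional on $A_\lambda$ is weak\* continuous on $A$. Hence $p^{-1}(\lambda)$ is the set of all characters of the finite-dimensional commutative algebra $A_\lambda$. Some element separates these characters, so there are at most $n$ of them. There is at least one if $A_\lambda\ne0$. With Corollary 3.3, this proves (1).

The set $\mathcal X$ is closed in the separable Banach space $L^1(\mu)/A_\perp$, and $p$ is continuous and finite-to-one. By the Lusin–Novikov theorem [Ke95, Theorem 18.10], $p$ maps Borel sets to Borel sets, and $\mathcal X$ is a countable union of Borel sets on which $p$ is injective. Thus $\mathfrak m_{\mathcal X}$ is a finite Borel measure.

Fix $f\in A$, $w\in\mathbb C$ and $c>0$. Put
$$G=p\big(\{\phi:|\phi(f)-w|<c\}\big). \tag{5.2}$$
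For a set $Z$ of three points outside $G$, define
$$P(y)=\prod_{\phi\in p^{-1}(Z)}\left(1-\frac{y-w}{\phi(f)-w}\right)^n .$$
The spectrum of $f_\lambda$ is $\{\phi(f):p(\phi)=\lambda\}$. Lemma 5.1 and expansion of the product therefore give
$$P(f)\in I_\lambda\quad(\lambda\in Z),\qquad |1-P(y)|\le\big(1+|y-w|/c\big)^{3n^2}-1. \tag{5.3}$$

Suppose $w$ is outside the essential range of $\rho(f)$. Then $\mathfrak m(G)=0$ for some $c>0$. Write $1-P(y)=(y-w)Q(y)$. By (5.3), $Q(f)$ represents $(f_\lambda-w)^{-1}$ at the three points of $Z$, and its norm is bounded independently of $Z$. By Main Theorem I, $f-w$ is invertible in $A$.

Thus the spectrum of $f$ lies in the essential range of $\rho(f)$. That range lies in the closure of $\rho(f)(\mathcal X)$, which lies in the spectrum. The three sets are equal. Since $\|f^l\|_\infty=\|f\|_\infty^l$, the norm of $f$ is its spectral radius. So $\rho$ is isometric.

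The map $\rho$ is the adjoint of
$$L^1(\mathfrak m_{\mathcal X})\to L^1(\mu)/A_\perp,\qquad y\mapsto\int y(\phi)\,\phi\,d\mathfrak m_{\mathcal X}(\phi).$$
As $\rho$ is isometric, this map is onto. Therefore $\rho$ has weak\* closed range and is a weak\* homeomorphism onto it. Main Theorem I(c) shows that the range contains $F\circ p$ for $F\in H^\infty(\mathcal R)$. ∎

**Remark 5.2.** The spectral argument used only Main Theorem I(a), (b) and the conclusion of Lemma 5.1. For a pure $R^\infty(K,\mu)$, that conclusion holds with $n=1$, because $\mathbb C+I_\lambda$ is weak\* closed and contains $\mathrm{Rat}(K)$. This gives a proof of Theorem III without analytic capacity.

## 5.2. Irreducible summands

*Proof of (3).* Fix $\phi\in\mathcal X$, and consider the sets $\Delta$ with $\chi_\Delta\in A$ and $\phi(\chi_\Delta)=1$. Since $\phi$ is multiplicative and weak\* continuous, this family is closed under countable intersections. It therefore has a member $\Delta_\phi$ of least measure, and $\mu(\Delta_\phi)>0$.

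If $\Delta\subset\Delta_\phi$ and $\chi_\Delta\in A$, then $\Delta$ or $\Delta_\phi\setminus\Delta$ belongs to the family. Hence $\chi_{\Delta_\phi}$ is a minimal idempotent. Distinct minimal idempotents have disjoint supports, so there are only countably many different sets $\Delta_\phi$. Call them $\Delta_i$.

Every $\phi\in\mathcal X$ annihilates $1-\sum_i\chi_{\Delta_i}$, so this function is zero by (2). This gives the partitions of $X$ and $\mathcal X$ and the direct sum. The multiplier algebra of $M_i$ is $\chi_{\Delta_i}A$, so $M_i$ is irreducible.

If $\phi\in\mathcal X_i$ and $\phi'\notin\mathcal X_i$, testing on $2\chi_{\Delta_i}-1$ gives $\|\phi-\phi'\|=2$. Conversely, suppose $\|\phi-\phi'\|=2$. By weak\* compactness there is $f\in A$ with $\|f\|_\infty\le1$, $\phi(f)=1$ and $\phi'(f)=-1$. The powers of $(1+f)/2$ converge boundedly to $e=\chi_{\{f=1\}}$. Then $e\in A$, $\phi(e)=1$ and $\phi'(e)=0$. Thus $\Delta_\phi\ne\Delta_{\phi'}$.

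Finally, suppose $S-\lambda$ is invertible. Then $z\ne\lambda$ a.e., and
$$\|(z-\lambda)^{-l}u\|_t\le C^l\|u\|_t,\qquad u\in M,\ l\ge1,$$
with $C=\|(S-\lambda)^{-1}\|$. Letting $l\to\infty$ gives $|z-\lambda|^{-1}\le C$ a.e., so $(z-\lambda)^{-1}\in A$. Hence $\sigma(S)$ is the spectrum of $z$ in $A$, which is $\overline{p(\mathcal X)}$ by (2). Apply this to $M_i$, which is also pure and of rank at most $n$. ∎

## 5.3. Boundary values

*Proof of (4).* Fix $w$ and $c$, and let $G$ be as in (5.2). Put
$$W=\big(1+|f-w|/c\big)^{3n^2}-1 .$$
Let $h\in A_\perp$ and $a>0$. For almost every $\lambda\notin G_a$, the three points $\lambda+\omega^ja$ lie in $\Omega_h\setminus G$. By (5.3), $\mathcal C(h)=\mathcal C((1-P(f))h)$ at those points. Using (2.4) both on and off $G_a$, we get
$$|D_a\mathcal C(h)|\le\Lambda_a(W|h|)+\chi_{G_a}\Lambda_a|h|\quad\text{a.e.}$$
Apply Lemma 2.3 with $k_h=\mathcal C(h)$ and $W'=1$. By (U), the resulting function is $v=1$. Therefore
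$$\kappa W+\theta_G(z)\ge\pi\quad\mu\text{-a.e.} \tag{5.4}$$

Take $x$ satisfying (5.4) for all $w\in\mathbb Q+i\mathbb Q$ and all rational $c>0$. Given $\epsilon>0$, choose a rational $c<\epsilon/2$. Then choose $w\in\mathbb Q+i\mathbb Q$ so that $|f(x)-w|<c$ and $\kappa W(x)<\pi/2$. The set $G$ is contained in the set in (4), and $\theta_G(z(x))>\pi/2$.

Choose absolute constants $R,\eta>0$ such that $\int_{|\zeta|>R}\Phi\,d\mathfrak m<\pi/4$, and $\int_Y\Phi\,d\mathfrak m<\pi/4$ whenever $\mathfrak m(Y)<\eta$. For arbitrarily small $a$, the integral of $\Phi$ over $(z(x)-G_a)/a$ exceeds $\pi/2$. For these $a$,
$$\eta a^2\le\mathfrak m\big(G_a\cap B(z(x),Ra)\big)\le3\,\mathfrak m\big(G\cap B(z(x),(R+1)a)\big).$$
This proves (4) with $c_0=\eta/(3\pi(R+1)^2)$. ∎

# 6. Examples

**Example 6.1** (two points do not suffice). Let $A=H^\infty(\mathbb T)$ and $\Omega=\mathbb C\setminus\mathbb T$. Put $F_\lambda=\bar\lambda$ on $\mathbb D$; the remaining fibers over $\Omega$ are zero. Conjugation preserves the pseudohyperbolic distance, so any two of these values are interpolated by an automorphism of $\mathbb D$. No analytic function interpolates all of them.

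**Example 6.2** (the rank must be bounded). Choose radii $r_1>r_2>\cdots\to0$ and distinct points $w_i$ with $|w_i|<1/2$. Let $X$ be the disjoint union of $X_0=\mathbb T$ and $X_i=r_i\mathbb T$, $i\ge1$. Give $X_i$ normalized arc length multiplied by $2^{-i}$. Let $z=0$ on $X_0$, and let $z$ be the coordinate on the other circles. Define
$$M=\{(u_i)_{i\ge0}\in L^2(\mu):u_i\in H^2(X_i)\text{ for all }i,\ u_i(0)=u_0(w_i)\text{ for }i\ge1\}.$$
This is an invariant subspace, and $A=M\cap L^\infty(\mu)$.

If $\psi(z)u\in M$ for all continuous $\psi$, then $u_i=0$ for $i\ge1$. So $u_0$ vanishes at every $w_i$, and $u_0=0$. Thus $M$ is pure.

Let $f$ be the coordinate on $X_0$ and the constant $w_i$ on $X_i$. Then $f\in A$, and multiplication by $f$ has norm and spectral radius $1$.

Suppose $r_{N+1}<|\lambda|<r_N$. If $u\in M$ and $u_i(\lambda)=0$ for $1\le i\le N$, then $u/(z-\lambda)\in M$. Hence
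$$\dim E_\lambda\le N,\qquad \prod_{i=1}^N(f-w_i)\in(z-\lambda)A .$$
The construction of $\hat f$ needs only that $\dim E_\lambda$ be finite a.e., so it applies here. For almost every $\lambda$, all eigenvalues of $\hat f(\lambda)$ and all values $\phi(f)$ with $p(\phi)=\lambda$ lie in $\{w_i\}$. They have modulus less than $1/2$.

So the isometry in Main Theorem II and the spectral formula in Main Theorem III both fail. The set $\{\dim E_\lambda>N\}$ has area at most $\pi r_{N+1}^2$, which may tend to zero as fast as we wish.

**Example 6.3** (the surface does not determine the algebra). Let $X$ consist of two copies of $\mathbb T$ with arc length, and let $\Theta$ be a nonconstant singular inner function. The space
$$M=\{(u_1,u_2)\in H^2\oplus H^2:u_1-u_2\in\Theta H^2\}$$
is pure and is generated by $(1,1)$ and $(\Theta,0)$. Its multiplier algebra is
$$A=\{(f_1,f_2)\in H^\infty\oplus H^\infty:f_1-f_2\in\Theta H^\infty\}.$$

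Since $z^l\to0$ weak\*, we have $p(\mathcal X)\subset\mathbb D$. The two evaluations over each $\lambda\in\mathbb D$ are distinct because $\Theta(\lambda)\ne0$. By Main Theorem II(1), there are no others. Thus $\mathcal X$ consists of two disjoint disks, whatever $\Theta$ is.

Nevertheless, $\rho(A)$ depends on $\Theta$. It contains $(\Theta,0)$, which is not of the form $F\circ p$. It omits the bounded analytic function $(1,0)$, so $M$ is irreducible although $\mathcal X$ is disconnected.

# References

[B67] A. Browder, *Point derivations on function algebras*, J. Funct. Anal. 1 (1967), 22–27.

[Ch74] J. Chaumat, *Adhérence faible étoile d'algèbres de fractions rationnelles*, Ann. Inst. Fourier 24 (1974), 93–120.

[CY19] J. B. Conway and L. Yang, *Approximation in the mean by rational functions*, arXiv:1904.06446.

[Da72] A. M. Davie, *Bounded limits of analytic functions*, Proc. Amer. Math. Soc. 32 (1972), 127–133.

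[Du84] J. Dudziak, *Spectral mapping theorems for subnormal operators*, J. Funct. Anal. 56 (1984), 360–387.

[G69] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, 1969.

[H68] A. C. Hindmarsh, *Pick's conditions and analyticity*, Pacific J. Math. 27 (1968), 527–531.

[Ke95] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[P26] M. Putinar, *Approximation in the mean and bounded point evaluations on reduced Stein curves*, arXiv:2612.10102.

[R58] M. Rosenblum, *On a theorem of Fuglede and Putnam*, J. London Math. Soc. 33 (1958), 376–377.

[Th91] J. E. Thomson, *Approximation in the mean by polynomials*, Ann. of Math. 133 (1991), 477–507.

[To03] X. Tolsa, *Painlevé's problem and the semiadditivity of analytic capacity*, Acta Math. 190 (2003), 105–149.

[To14] X. Tolsa, *Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calderón–Zygmund Theory*, Birkhäuser, 2014.

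[Y17] L. Yang, *Bounded point evaluations for rationally multicyclic subnormal operators*, arXiv:1710.11265.

[Y23a] L. Yang, *Invertibility in weak-star closed algebras of analytic functions*, arXiv:2301.06305.

[Y23b] L. Yang, *The commutant of multiplication by z on the closure of rational functions in $L^t(\mu)$*, arXiv:2308.06936.

[Y24] L. Yang, *Multiplication operators on Hilbert spaces*, arXiv:2403.12992.
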